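\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Set}{\mathrm{Set}}
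\newcommand{\ThJ}{\mathrm{Th}_{\J}}
\newcommand{\MndJ}{\mathrm{Mnd}_{\J}}

\begin{document}

\title{\large\textbf{Necessary and sufficient conditions for the monad--theory equivalence for a system of arities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright proved that if a system of arities $j:\J\hookrightarrow\V$ is \textit{eleutheric}, then $\J$-theories are equivalent to $\J$-ary monads. We replace this sufficient condition by exact ones. Let $\V$ be cartesian closed, or let $\V$ have finite coproducts and a point in each non-initial object. Provided that left Kan extensions along $j$ exist, the equivalence holds if and only if $j$ is eleutheric. Theories correspond to the monads that are left Kan extensions along $j$ if and only if every theory is extensible, and this condition is strictly weaker. When non-initial objects have points and $\J$ allows binary operations, or when $\V$ has a zero object and $\J$ is arbitrary, we prove more: if the monads of $\J$-theories exist and can be recognized by \textit{any} property of their underlying endofunctors, then $j$ is eleutheric. Examples show that the hypotheses on points and on arities cannot be omitted. Finally, we construct systems of arities, one of them finite, in complete and cocomplete closed categories for which some theory has no monad at all.
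\end{abstract}

\section{Introduction}

It has been known since the work of Lawvere \cite{La} and Linton \cite{Li} in the 1960s that algebraic theories and finitary monads on $\Set$ describe the same structures. The monads that occur in this correspondence can be recognized without reference to their multiplication. Indeed, $(T,\eta,\mu)$ comes from a Lawvere theory exactly when the functor $T$ preserves filtered colimits, equivalently, when $T$ is the left Kan extension of its restriction to finite sets.

Theories enriched in a symmetric monoidal closed category $\V$ were introduced by Dubuc \cite{Du}, Borceux and Day \cite{BD}, and Power \cite{Po}, each with a different choice of arities. Lucyshyn-Wright \cite{LW} united them in the notion of \textit{$\J$-theory} for a \textit{system of arities} $j:\J\hookrightarrow\V$. He called $j$ \textit{eleutheric} if left Kan extensions along $j$ exist and are preserved by the functors $[K,-]$ with $K\in\J$. Under this hypothesis he proved that $\J$-theories are equivalent to \textit{$\J$-ary} monads, those whose underlying functors preserve left Kan extensions along $j$ \cite[11.8]{LW}.

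Later work relaxes the hypothesis but changes the conclusion. Bourke and Garner \cite{BG} treat all small subcategories of arities in locally presentable categories. Lucyshyn-Wright and Parker \cite{LP} treat all \textit{amenable} ones, for which every theory has free algebras; these include the eleutheric systems and the small systems in locally bounded closed categories. In both papers theories correspond to \textit{nervous} monads, which are defined by a property of their categories of algebras. Arkor and McDermott \cite{AM} explain that property in terms of relative monads. Two questions remain. For which $\J$ can the monads of $\J$-theories still be recognized from their underlying functors? And does the mere existence of these monads require any hypothesis on $\J$?

In this paper we answer the first question for a large class of bases. The class contains all cartesian closed categories, and also those with finite coproducts in which every non-initial object has a point, such as the categories of modules over a commutative ring, of Banach spaces, and of metric spaces. For an arbitrary system of arities in such a $\V$ along which left Kan extensions exist, the equivalence of \cite{LW} holds if and only if $j$ is eleutheric (\ref{thm:jary}). One may instead ask that the monads of theories be those that \textit{are} left Kan extensions along $j$, which is the same request when $j$ is eleutheric. For this the exact condition is that every theory be extensible (\ref{thm:induced}), and we show that this condition is strictly weaker than eleuthericity (\ref{exa:sierp}, \ref{exa:scpx}).

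Our main theorem (\ref{thm:main}) rules out every other description by underlying functors. It applies to all systems of arities when $\V$ has a zero object, and to all systems containing $I+I$ when non-initial objects have points. It needs only finite limits and finite coproducts in $\V$, and $\J$ may be large. If $j$ is amenable but not eleutheric, the proof yields two monads with the same endofunctor and the same unit, exactly one of which comes from a $\J$-theory (\ref{cor:two}).

The cleanest statements one could hope for are that eleuthericity is necessary in every $\V$, and that every system of arities in a complete and cocomplete $\V$ is amenable. We disprove both (\ref{exa:chain}, \ref{thm:nonamen}). The counterexamples to the second show that neither smallness nor local boundedness can be removed from the existence theorem of \cite{LP}. What we leave undecided is recorded in \ref{rem:open}.

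The closest earlier results run in the opposite direction or concern a single base. Bourke and Garner prove that nervous monads are left Kan extensions when the arities are \textit{saturated} \cite[Theorem 43]{BG}, this being their counterpart of eleuthericity. Ad\'amek \cite{Ad} and, independently, Mardare, Ghani and Rischel \cite{MGR} found varieties of quantitative algebras whose monads on metric spaces are not left Kan extensions from the finite discrete spaces. Our main theorem accounts for that phenomenon and strengthens it (\ref{exa:met}). Among our tools, the monads of \S\ref{sec:unit} are ideal monads in the sense of \cite{AAMV}. One of them is the semifree monad of Petri\c{s}an and Sarkis \cite{PS}, and \ref{prop:semifree} is an enriched counterpart of its presentation over $\Set$ by Rosset, Hansen and Endrullis \cite{RHE}.

\section{Background and notation}

\begin{Par}\label{par:conv}
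Let $\V$ be a locally small symmetric monoidal closed category with equalizers; in particular, idempotents split. We write $I$ for the unit, $[X,Y]$ for the internal hom, and $1$ and $0$ for terminal and initial objects. Functors, natural transformations and monads are $\V$-enriched unless called ordinary, and all endofunctors and monads are on $\V$ unless stated otherwise. We write $(f,g)$ for a morphism out of a coproduct and $\langle f,g\rangle$ for one into a product.

We fix a \textbf{system of arities} $j:\J\hookrightarrow\V$, that is, a possibly large, full and replete subcategory that contains $I$ and is closed under $\otimes$. Its objects are the \textbf{arities}. Twice we use an \textit{enlargement} $\V\hookrightarrow\V'$ (\cite[\S3.11, 3.12]{Ke}, \cite[2.1]{LW}). Here $\V'$ is complete and cocomplete relative to a universe in which $\V$ is small, and the full embedding preserves the closed monoidal structure and all existing limits and colimits of that size.
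\end{Par}

\begin{Par}\label{par:induced}
For $V\in\V$ let $W_V$ be the weight $[j-,V]$. The left Kan extension of $F:\J\to\V$ along $j$, when it exists, is given by the weighted colimits $F^\sharp V=W_V\star F$, and $F^\sharp j\cong F$.

Following \cite{BG}, call an endofunctor $H$ \textbf{induced} if it is canonically the left Kan extension of $Hj$. Since $\V$ is cotensored, this holds iff for every endofunctor $E$ each transformation $Hj\to Ej$ extends uniquely to a transformation $H\to E$ \cite[Theorem 4.43]{Ke}. The functors $[K,-]$ with $K\in\J$ are induced, by the Yoneda lemma; in particular, so is $\Id$. Induced functors are closed under retracts, coproducts, and tensoring with objects of $\V$. A transformation between induced functors is invertible as soon as it is invertible on $\J$. If $F^\sharp$ exists and $F'$ is a retract of $F$, then $F'^\sharp$ exists, by splitting an idempotent.

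We use the following terms from \cite{LW}. A functor $F:\J\to\V$ is \textbf{extensible} if each $W_V\star F$ exists and is preserved by $[K,-]$ for every arity $K$. Equivalently, $F^\sharp$ exists and each $[K,F^\sharp-]$ is induced. The system $j$ is \textbf{eleutheric} if every $F$ is extensible. An endofunctor is \textbf{$\J$-ary} if it preserves every colimit $W_V\star F$ that exists; it is then induced, since $V=W_V\star j$. A weight is \textbf{$\J$-flat} if colimits with that weight are preserved by each $[K,-]$. A functor $T$ \textbf{conditionally preserves} a colimit $W\star D$ if it preserves it provided that $W\star TD$ exists. We apply these adjectives to monads through their underlying functors, and write $\MndJ$ for the category of $\J$-ary monads.
\end{Par}

\begin{Par}
A \textbf{$\J$-theory} is a $\V$-category $\T$ with an identity-on-objects functor $\tau:\J^{\mathrm{op}}\to\T$ that preserves cotensors by arities. Theories form a category $\ThJ$. A \textbf{$\T$-algebra} is a functor $A:\T\to\V$ that preserves these cotensors, and its carrier is $AI$. Put $\T_I=\T(\tau-,I):\J\to\V$, so that $\T(K,J)\cong[J,\T_IK]$. The theory $\T$ is \textbf{extensible} if $\T_I$ is so.

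Every monad $\bT$ has a \textbf{Kleisli theory} $\st\bT$, with $\st\bT(K,J)=[J,TK]$ and Kleisli composition, and $(\st\bT)_I\cong Tj$. The image under $\st$ of a monad morphism $\psi$ is given by composition with $\psi j$.
\end{Par}

\begin{Thm}[Lucyshyn-Wright \cite{LW}]\label{thm:LW}\leavevmode
\begin{enumerate}
\item If $\T$ is extensible, then the $\V$-category of $\T$-algebras exists and is monadic over $\V$, and its monad is induced \textnormal{(8.9 and its proof, with 6.5 and 8.5)}.
\item Whenever the algebras of a theory are monadic, their monad conditionally preserves $\J$-flat colimits \textnormal{(8.1)}.
\item If $j$ is eleutheric, then $\st:\MndJ\to\ThJ$ is an equivalence. The $\J$-ary monads are then, up to isomorphism, the monads of $\J$-theories, and they are exactly the monads that conditionally preserve $\J$-flat colimits \textnormal{(11.8, 11.11, 11.13, 12.3)}.
\end{enumerate}
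\end{Thm}

\begin{Par}\label{par:nervous}
The system $j$ is \textbf{amenable} if the algebras of each theory $\T$ form a $\V$-category whose carrier functor has a left adjoint. That functor is then monadic, and we denote its monad by $\sm\T$. For amenable $j$, the functor $\sm$ is left adjoint to the functor $\st$ defined on all monads, and the unit is invertible \cite[\S5]{LP}. The monads isomorphic to some $\sm\T$ are the \textbf{nervous} monads. We shall use three formal consequences.
\begin{enumerate}
\item The counit $\varepsilon:\sm\st\bN\to\bN$ is invertible on $\J$. Hence every transformation from an induced functor to $N$ factors uniquely through $\varepsilon$.
\item If $\bT$ is nervous, then $\st$ is bijective on morphisms $\bT\to\bS$ for every monad $\bS$. Hence a monad morphism $\bS\to\bT$ that is invertible on $\J$ has a section among monad morphisms.
\item If the counit at $\bN$ has such a section $\psi$, then $\bN$ is nervous. Indeed, $\st(\psi\varepsilon)=1$, so $\psi\varepsilon=1$ by 2.
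\end{enumerate}
\end{Par}

\begin{Par}
Given a monad $\bN$ and transformations $a:A\to N$ and $b:B\to N$, we write
$$a\cdot b=\mu\circ(a*b):AB\longrightarrow N,$$
where $*$ is horizontal composition. This product is associative, has unit $\eta$, is preserved by monad morphisms, and satisfies $(af)\cdot(bg)=(a\cdot b)(f*g)$.
\end{Par}

\section{Monads obtained by adjoining a unit}\label{sec:unit}

In this section we assume that $\V$ has binary coproducts.

\begin{Lem}\label{lem:ideal}
Let $\bT=(T,\eta,\mu)$ be a monad, let $R$ be an endofunctor with an associative and unital right action $\rho:RT\to R$, and let $r:R\to T$ satisfy $r\rho=\mu\circ rT$. Put $N=\Id+R$, with second injection $\iota:R\to N$, and put $p=(\eta,r):N\to T$. Then $N$ underlies a monad whose unit is the first injection and whose multiplication is
$$\nu=(1_N,\ \iota\rho\circ Rp):NN=N+RN\longrightarrow N.$$
Moreover $p$ is a monad morphism, and for $x:A\to R$ and $y:B\to N$ we have
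\begin{equation}\label{eq:prod}(\iota x)\cdot y=\iota\rho\,(x*py).\end{equation}
\end{Lem}
\begin{proof}
One unit law and \eqref{eq:prod} hold by definition, and the other unit law follows from $\rho\circ R\eta=1$. Next, $p\nu=\mu(p*p)$: on the summand $N$ both sides equal $p$, and on $RN$ both equal $\mu\circ rT\circ Rp$. For associativity, write $NNN=NN+RNN$. On the first summand both composites equal $\nu$. On the second they equal $\iota\rho\circ R\mu\circ R(p*p)$ and $\iota\rho\circ\rho T\circ R(p*p)$, which agree because $\rho$ is an action.
\end{proof}

\begin{Exa}\label{exa:two}\leavevmode
\begin{description}
\item[1. Semifree monads.] Taking $R=T$, $\rho=\mu$ and $r=1$, we obtain a monad $\bT^+$ on the functor $\Id+T$.
\item[2. Trivial extensions.] Let $C$ be an endofunctor with a transformation $c:C\to\Id$. Taking $\bT$ to be the identity monad, $R=C$ and $r=c$, we obtain a monad $\bZ(C)$ on the functor $\Id+C$, together with a monad morphism $\bZ(C)\to\Id$. The construction is functorial in $(C,c)$.
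\end{description}
\end{Exa}

\begin{Par}\label{par:Z}
The Kleisli extension for $\bZ(C)$ sends $g:K\to L+CL$ to
$$\bigl(g,\ \iota\circ C((1,c_L)g)\bigr):K+CK\longrightarrow L+CL,$$
and the same formula describes it on hom-objects. Thus $\st\bZ(C)$ depends only on $Cj$ and $cj$.

In fact any functor $C:\J\to\V$ with a transformation $c:C\to j$ determines a theory in this way. In an enlargement $\V'$ the extension $C^\sharp\to\Id_{\V'}$ exists, and the Kleisli theory of $\bZ(C^\sharp)$ has hom-objects $[J,K+CK]$, which lie in $\V$. We denote this $\J$-theory by $\Z(C)$. It is functorial in $(C,c)$, it satisfies $\Z(C)_I\cong j+C$, and $\st\bZ(C)=\Z(Cj)$ when $C$ is an endofunctor.
\end{Par}

\section{Tame arities and converses to the equivalence theorem}

\begin{Def}
An object $K$ of $\V$ is \textbf{tame} if either (a) $K$ carries a comonoid structure, or (b) $\V$ has binary coproducts and there exist morphisms $I\to K$ and $K\to I$. No condition is placed on their composite.

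A \textbf{point} of an object $V$ is a morphism $1\to V$. We say that $\V$ satisfies \textbf{(N)} if it has a terminal object and finite coproducts, and every non-initial object has a point.
\end{Def}

\begin{Exa}\label{exa:tame}\leavevmode
\begin{description}
\item[1. Cartesian closed categories.] Every object is a comonoid, and so is tame.
\item[2. Copowers of the unit object.] These are comonoids in any $\V$, so the arities of Borceux and Day are always tame.
\item[3. Categories satisfying (N).] Here again every object is tame. An initial object is a comonoid. If $K$ is not initial, then neither is $I$, and we have morphisms $I\to1\to K\to1\to I$. Condition (N) holds in every category with a zero object and finite coproducts. It also holds for posets, small categories, simplicial sets, metric spaces and convex spaces, and it does not depend on the monoidal structure.
\end{description}
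\end{Exa}

\begin{Lem}\label{lem:tame}
Let $K$ be tame, write $G=[K,-]$, and let $\bT$ be a monad. Then there are a monad $\bN$ and transformations $a:G\to N$ and $b:T\to N$ such that $a\cdot b:GT\to N$ is a split monomorphism. In case \textnormal{(b)}, $\bN$ can be chosen to admit a monad morphism to $\bT$.
\end{Lem}
\begin{proof}
In case (a), the comonoid structure makes $G$ a monad. The canonical morphisms $T[K,X]\to[K,TX]$ are natural in $K$ and in $T$, and compatible with tensor products in $K$ and with composition in $T$, so they form a distributive law. Let $\bN$ be the composite monad $GT$, and put $a=G\eta^T$ and $b=\eta^GT$. Then $a\cdot b=1$, by the middle unitary law \cite{Be}.

In case (b), the given morphisms yield $u:\Id\to G$ and $c:G\to\Id$. Apply \ref{lem:ideal} to $R=GT+T$, with the action $G\mu+\mu$ and with $r=(cT,1)$. We obtain a monad on $N=\Id+GT+T$ and a monad morphism $p:\bN\to\bT$. Let $a$ be $G\eta$ followed by the injection of $GT$, and let $b$ be the injection of $T$. Since $pb=1$, equation \eqref{eq:prod} shows that $a\cdot b$ is the injection of $GT$. This has the retraction $(u*\eta,\,1,\,uT)$.
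\end{proof}

\begin{Thm}\label{thm:jary}
Suppose that every arity is tame and that every functor $\J\to\V$ has a left Kan extension along $j$. Then the following are equivalent:
\begin{enumerate}
\item $j$ is eleutheric.
\item $\st:\MndJ\to\ThJ$ is an equivalence.
\item Every $\J$-theory is isomorphic to the Kleisli theory of a $\J$-ary monad.
\end{enumerate}
Even without the assumption on Kan extensions, \textnormal{3} implies that $[K,-]$ is $\J$-ary for every arity $K$.
\end{Thm}
\begin{proof}
By \ref{thm:LW} we have $1\Rightarrow2\Rightarrow3$, so it suffices to prove the last assertion. Applying \ref{lem:tame} to the identity monad, we find a monad $\bN$ such that $[K,-]$ is a retract of $N$. By 3 there is a $\J$-ary monad $\bT$ with $Tj\cong Nj$, so $[K,j-]$ is a retract of $Tj$. Both $[K,-]$ and $T$ are induced, and hence $[K,-]$ is a retract of $T$. It therefore preserves every colimit that $T$ preserves.
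\end{proof}

For the second criterion we need to know when a composite of induced functors is induced.

\begin{Lem}\label{lem:composite}
Let $j$ be amenable, and let $\bN$ be a monad such that $\sm\st\bN$ is induced. Let $A$ and $B$ be induced, and let $a:A\to N$ and $b:B\to N$ be such that $a\cdot b$ is a split monomorphism. Then $AB$ is induced.
\end{Lem}
\begin{proof}
By \ref{par:nervous}(1) we can write $a=\varepsilon a'$ and $b=\varepsilon b'$. Then $a\cdot b=\varepsilon(a'\cdot b')$, so $a'\cdot b'$ exhibits $AB$ as a retract of the functor underlying $\sm\st\bN$.
\end{proof}

\begin{Thm}\label{thm:induced}
Suppose that every arity is tame. Then the following are equivalent:
\begin{enumerate}
\item Every $\J$-theory is extensible.
\item $j$ is amenable and every nervous monad is induced.
\item $j$ is amenable, and $\sm$ and $\st$ give an equivalence between $\ThJ$ and the category of all induced monads.
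\end{enumerate}
The implications $1\Rightarrow2\Leftrightarrow3$ hold without tameness.
\end{Thm}
\begin{proof}
The implication $1\Rightarrow2$ is \ref{thm:LW}(1), and $3\Rightarrow2$ is clear. Assume 2. For an induced monad $\bT$, the counit $\sm\st\bT\to\bT$ is a transformation between induced functors that is invertible on $\J$. Hence it is invertible, and 3 follows. Now let $\T$ be a theory and $\bT=\sm\T$, so that $T\cong(\T_I)^\sharp$. For each arity $K$, Lemmas \ref{lem:tame} and \ref{lem:composite} show that $[K,T-]$ is induced. Thus $\T$ is extensible.
\end{proof}

\section{Monads with the same underlying endofunctor}

In this section we assume that $j$ is amenable and that $\V$ has binary products and coproducts. If a monad $\bT$ admits a transformation $T\to\Id$, then \ref{exa:two} provides two monads $\bT^+$ and $\bZ(T)$ with the same endofunctor and the same unit. We show that the first is nervous whenever $\bT$ is, while the second can be nervous only if $T$ is induced.

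\begin{Prop}\label{prop:semifree}
If $\bT$ is nervous, then so is $\bT^+$.
\end{Prop}
\begin{proof}
Let $\varepsilon:\bS\to\bT^+$ be the counit at $\bT^+$. By \ref{par:nervous}(3) it suffices to find a section of $\varepsilon$. We use $\iota:T\to T^+$ and $p=(\eta,1):T^+\to T$ as in \ref{lem:ideal}. Here $p\iota=1$, and \eqref{eq:prod} reads $(\iota x)\cdot y=\iota(x\cdot py)$.

By \ref{par:nervous}(1) there is a unique $e:\Id\to S$ with $\varepsilon e=\iota\eta$. Since $\iota\eta\cdot\iota\eta=\iota\eta$, uniqueness gives $e\cdot e=e$. Hence $\theta=e\cdot1_S\cdot e$ is an idempotent on $S$. Let $i:S'\to S$ be the monomorphism in a splitting of $\theta$. We have $\theta e=e$, $e\cdot i=i=i\cdot e$, and $\theta(i\cdot i)=i\cdot i$. Therefore $S'$ underlies a monad $\bS'$ with $i\eta'=e$ and $i\mu'=i\cdot i$.

Since $\iota\eta\cdot1_{T^+}\cdot\iota\eta=\iota p$, we have $\varepsilon\theta=\iota p\varepsilon$. Thus
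$$\varepsilon'=p\varepsilon i:S'\longrightarrow T$$
is the map that $\varepsilon$ induces between the splittings of $\theta$ and $\iota p$. In particular $\iota\varepsilon'=\varepsilon i$, and $\varepsilon'$ is invertible on $\J$. It is a monad morphism, because $p\varepsilon e=\eta$ and $p\varepsilon$ preserves products. As $\bT$ is nervous, $\varepsilon'$ has a section $s:\bT\to\bS'$ by \ref{par:nervous}(2). Putting $\phi=is:T\to S$, we obtain
$$\varepsilon\phi=\iota,\qquad\phi\eta=e,\qquad\phi\mu=\phi\cdot\phi,\qquad e\cdot\phi=\phi=\phi\cdot e.$$

Let $\psi=(\eta^S,\phi):T^+\to S$. Then $\varepsilon\psi=1$, $\psi$ preserves the unit, and $\phi p=(e,\phi)=e\cdot\psi$. It remains to check that $\psi\nu=\psi\cdot\psi$ on $T^+T^+=T^++TT^+$. On the first summand both sides equal $\psi$. On the second, the left side is
$$\phi\mu\circ Tp=\phi\cdot(\phi p)=\phi\cdot e\cdot\psi=\phi\cdot\psi,$$
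which is the right side.
\end{proof}

\begin{Prop}\label{prop:trivial}
Let $C$ be an endofunctor with transformations $u:\Id\to C$ and $c:C\to\Id$. If $\bZ(C)$ is nervous, then $C$ is induced.
\end{Prop}
\begin{proof}
Let $E$ be an endofunctor and $\phi:Cj\to Ej$ a transformation. By \ref{par:induced} it suffices to show that $\phi$ has a unique extension $C\to E$. Since $\Id$ is induced, $\phi\circ uj$ extends to some $u':\Id\to E$. Equip $D=E\times\Id$ with its projection to $\Id$, and put $q=(u',\pi_E):\Id+D\to E$.

The transformation $\langle\phi,cj\rangle:Cj\to Dj$ lies over $j$, so by \ref{par:Z} it gives a morphism of theories $\st\bZ(C)\to\st\bZ(D)$. By \ref{par:nervous}(2) there is a unique monad morphism $\psi:\bZ(C)\to\bZ(D)$ with $\psi j=1+\langle\phi,cj\rangle$. Then $q\psi\iota:C\to E$ extends $\phi$. If $\bar\phi$ is any extension of $\phi$, then $1+\langle\bar\phi,c\rangle$ is a monad morphism with the same restriction as $\psi$. It therefore equals $\psi$, and so $\bar\phi=q\psi\iota$.
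\end{proof}

\section{Characterization theorem for eleutheric systems}

\begin{Par}\label{par:hyp}
In this section we assume that $\V$ has finite products and satisfies (N), and that $\J$ satisfies the following condition:
\begin{quote}\textbf{(S)}\quad For each arity $J$, the object $J+1$ is a retract of an arity.\end{quote}
If $\V$ has a zero object, then (S) holds for every system of arities. It also holds whenever $I+I\in\J$. Indeed, if $J$ has a point then $J+1$ is a retract of $J+J\cong(I+I)\otimes J$. Otherwise $J$ is initial, and $J+1\cong1$ is a retract of $I$.
\end{Par}

\begin{Lem}\label{lem:reduction}
Suppose that every functor $C:\J\to\V$ that admits transformations $j\to C$ and $C\to j$ is extensible. Then $j$ is eleutheric.
\end{Lem}
\begin{proof}
If $I$ is initial then $\V$ is trivial, so we may assume that $I$ has a point. We may also replace $\J$ by its closure under retracts. Indeed, functors on $\J$ extend essentially uniquely to that closure and keep the same Kan extensions, and extensibility is unaffected because retracts of induced functors are induced. By (S), the coproduct of $\Id$ with the terminal functor $\Delta1$ now restricts to a functor $S:\J\to\J$, with $SJ=J+1$ and with injection $i:1_\J\to S$.

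Fix $F:\J\to\V$, an object $V$ and an arity $K$, and write $W=W_V$. Forming colimits in an enlargement, we must show that $W\star F$ lies in $\V$ and that the comparison
$$\kappa_F:W\star[K,F-]\longrightarrow[K,W\star F]$$
is invertible.

Suppose first that both $V$ and $FI$ have points. Then there is a morphism $I\to FI$, which by the Yoneda lemma gives a transformation $j\to F$. Hence $C=F\times j$ is extensible, by hypothesis. Let $\pi:C\to F$ be the projection. Let $\gamma:F\to CS=FS\times jS$ have the components $Fi$ and $F\to\Delta1\to jS$, so that $\pi S\circ\gamma=Fi$.

A point $v$ of $V$ gives a transformation
$$\sigma:W\longrightarrow WS=[j-,V]\times[\Delta1(-),V]$$
whose first component is the identity and whose second is the unique map to the terminal weight $[\Delta1(-),1]$ followed by $[\Delta1(-),v]$. Thus $Wi\circ\sigma=1$. For any functor $P$ on $\J$, the morphisms
$$WJ\otimes PSJ\xrightarrow{\ \sigma\otimes1\ }WSJ\otimes PSJ\longrightarrow W\star P$$
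induce $s_P:W\star PS\to W\star P$. This is natural in $P$, and $s_P\circ(W\star Pi)=1$. Also $\kappa_P\circ s_{[K,P-]}=[K,s_P]\circ\kappa_{PS}$, as one sees by composing with the coprojections. It follows that the composite
$$W\star F\xrightarrow{W\star\gamma}W\star CS\xrightarrow{\ s_C\ }W\star C\xrightarrow{W\star\pi}W\star F$$
is the identity. The same holds after applying $[K,-]$ to each diagram, and the comparisons $\kappa$ commute with all three factors. So $W\star F$ is a retract of $W\star C$ and lies in $\V$, while $\kappa_F$ is a retract of $\kappa_C$ and is invertible.

Suppose instead that $V$ or $FI$ has no point. Then $0$ has no point, so by (N) every object with a morphism to $0$ is initial. In particular $[L,0]$ is initial when $L$ is not, since it maps to $[I,0]$. There are three cases.
\begin{itemize}
\item If $V=0$ is an arity, then $W$ is representable and there is nothing to prove.
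\item If $V=0$ is not an arity, then $W=0$, and $W\star F$ and both ends of $\kappa_F$ are initial.
\item If $FI=0$, then $F=0$ because every arity maps to $I$. So $W\star F=0$, and both ends of $\kappa_F$ are initial unless $K=0$. For $K=0$ we have $[K,F-]\cong[K,j-]$, and both ends are terminal.\qedhere
\end{itemize}
\end{proof}

\begin{Thm}\label{thm:main}
Let $\V$ have finite limits and satisfy \textnormal{(N)}, and let $j:\J\hookrightarrow\V$ be a system of arities satisfying \textnormal{(S)}. Then the following are equivalent:
\begin{enumerate}
\item $j$ is eleutheric.
\item $\st:\MndJ\to\ThJ$ is an equivalence.
\item Every $\J$-theory is extensible.
\item $j$ is amenable, and every nervous monad is induced.
\item $j$ is amenable, and the nervous monads are exactly those that conditionally preserve $\J$-flat colimits.
\item $j$ is amenable, and whether a monad is nervous depends only on its underlying endofunctor.
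\item $j$ is amenable, and every nervous monad $\bT$ that admits a transformation $T\to\Id$ is induced.
\end{enumerate}
\end{Thm}
\begin{proof}
By \ref{thm:LW}, condition 1 implies 2 and 5, and 3 implies 4. The implications $1\Rightarrow3$, $4\Rightarrow7$ and $5\Rightarrow6$ are immediate. We prove $6\Rightarrow7$, $7\Rightarrow1$ and $2\Rightarrow1$.

Assume 6, and let $\bT$ be as in 7. The monad $\bT^+$ is nervous by \ref{prop:semifree}. Hence so is $\bZ(T)$, which has the same endofunctor. By \ref{prop:trivial}, $T$ is induced.

For the other two implications, let $C:\J\to\V$ admit transformations $j\to C\to j$. By \ref{lem:reduction} it suffices to show that $C$ is extensible. Note that $C$ is a retract of $j+C\cong\Z(C)_I$.

Assume 7. The morphism of theories $\Z(C)\to\Z(j)=\st\bZ(\Id)\to\st(\Id)$ transposes to a monad morphism $\sm\Z(C)\to\Id$, so $\sm\Z(C)$ is induced. Hence $(j+C)^\sharp$ exists, and therefore so does $C^\sharp$, with transformations $\Id\to C^\sharp\to\Id$. Let $K$ be an arity. If $K$ is initial, then $[K,C^\sharp-]\cong[K,-]$ is induced. Otherwise there are morphisms $I\to K\to I$, by \ref{exa:tame}. Apply case (b) of \ref{lem:tame} to $\bT=\bZ(C^\sharp)$, whose endofunctor $\Id+C^\sharp$ is induced. For the resulting monad $\bN$ we have morphisms
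$$\sm\st\bN\longrightarrow\bN\longrightarrow\bT\longrightarrow\Id,$$
so $\sm\st\bN$ is induced by 7. By \ref{lem:composite} the functor $[K,T-]$ is induced, and hence so is its retract $[K,C^\sharp-]$. Thus $C$ is extensible.

Finally, assume 2. Then $j+C$ is the restriction of a $\J$-ary functor, which is induced, so $C^\sharp$ exists. Every arity $K$ is tame, so by the last assertion of \ref{thm:jary} the functor $[K,-]$ preserves the colimits $W_V\star C$. Thus $C$ is extensible.
\end{proof}

\begin{Cor}\label{cor:two}
Under the hypotheses of \textnormal{\ref{thm:main}}, let $j$ be amenable but not eleutheric. Then there are two monads with the same endofunctor and the same unit, exactly one of which is nervous. In particular, no condition of preservation of colimits characterizes the monads of $\J$-theories.
\end{Cor}
\begin{proof}
Choose a monad $\bT$ that violates condition 7. Then $\bT^+$ is nervous by \ref{prop:semifree}, and $\bZ(T)$ is not, by \ref{prop:trivial}.
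\end{proof}

\begin{Exa}[\textbf{Metric spaces}]\label{exa:met}
Let $\V$ be the category of extended metric spaces and nonexpansive maps, where $\otimes$ adds distances and $\times$ takes their maximum. Let $\J$ consist of the finite discrete spaces, which are the arities for varieties of quantitative algebras \cite{Ad}. The hypotheses of \ref{thm:main} hold, and $j$ is amenable by \cite{BG}, since $\V$ is locally presentable.

Let $M$ consist of two points at distance $1$. The natural bijection
$$M^2\otimes X^2\longrightarrow(M\otimes X)^2$$
is nonexpansive, and is an isometry for discrete $X$. For $X=M$ it is not an isometry: two points that differ just in the first $M$-coordinate and the second $X$-coordinate are at distance $2$ on the left and $1$ on the right. The left side is an induced functor of $X$, so the right side is not. Hence $M\otimes j$ is not extensible, and $j$ is not eleutheric.

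The resulting failure of condition 4 is the phenomenon found in \cite{Ad,MGR}. Corollary \ref{cor:two} shows further that no other property of endofunctors can characterize these monads.
\end{Exa}

\section{Non-eleutheric systems whose theories are all extensible}

In each of the following examples every theory is extensible, although $j$ is not eleutheric. By \ref{thm:induced}, theories are then still equivalent to induced monads. The first example shows that tameness is needed in \ref{thm:jary}. The other two are cartesian closed, and show that (N) and (S) are each needed in \ref{thm:main}.

\begin{Exa}[\textbf{A four-element chain}]\label{exa:chain}
Let $\V=\{0,1,2,3\}$, with a morphism $x\to y$ iff $x\geq y$; numerals denote numbers in this example. Put $x\otimes y=\min(x+y,3)$. The unit is $0$, colimits are minima, and $[x,y]=\max(y-x,0)$. Let $\J=\{0,2,3\}$.

The functor $Hx=[2,1\otimes x]$ takes the values $0,0,1,1$ at $0,1,2,3$. It is not induced, because
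$$(Hj)^\sharp(1)=\min_{J\in\J}\,[J,1]\otimes HJ=1\neq H(1).$$
Thus $1\otimes j$ is not extensible, and $j$ is not eleutheric.

Let $\T$ be a theory, and put $t=\T_I$ and $c=t(3)$. Identities give $tK\leq K$, and functoriality gives $tK\leq c$. Composition gives $tK\otimes[K,c]\geq c$, whence $tK\geq\min(K,c)$. So $\T$ is the Kleisli theory of the monad $T_c=\min(-,c)$. The same computation, with all objects as arities, shows that every monad is some $T_c$.

Now $T_c$ is the coproduct of $\Id$ and a constant functor. Constant functors are $\J$-ary because $W_V(3)=0$, so $T_c$ is $\J$-ary. Likewise $[K,T_c-]$ is the coproduct of $[K,-]$ and a constant functor, and so is induced. Hence every theory is extensible and every monad is $\J$-ary. By \ref{thm:induced} and \ref{thm:LW}(2), conditions 2--7 of \ref{thm:main} all hold, while 1 fails.
\end{Exa}

\begin{Exa}[\textbf{Surjections in the Sierpi\'nski topos}]\label{exa:sierp}
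Let $\V$ be the cartesian closed category of functions $X=(X_1\to X_0)$. Here $[X,Y]_1=\V(X,Y)$ and $[X,Y]_0=Y_0^{X_0}$. Let $\J$ consist of all surjections. This system satisfies (S).

For $n=0,1$ let $\J_n$ be the ordinary category with hom-sets $[J,K]_n$. Then $\J_0\simeq\Set$, so a functor $F:\J\to\V$ determines an ordinary functor $F_0:\Set\to\Set$ with $(FJ)_0\cong F_0(J_0)$. For $V\in\V$ let $V'\subseteq V$ be the surjection of $V_1$ onto its image. The weight $W_V$ is represented at level $1$ by $V'$ and at level $0$ by the set $V_0$. Computing the coend levelwise, we find that $F^\sharp$ exists and
$$F^\sharp V=\bigl((FV')_1\to F_0(V'_0)\to F_0(V_0)\bigr).$$
The comparison $W_V\star[K,F-]\to[K,F^\sharp V]$ is therefore invertible at level $0$, while at level $1$ it is the map
\begin{equation}\label{eq:sierp}\V(K,FV')\longrightarrow\V(K,F^\sharp V).\end{equation}
Since $K_1\to K_0$ is surjective, \eqref{eq:sierp} is bijective whenever $F_0$ preserves injections.

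This is the case when $F=\T_I$ for a theory $\T$. Injections with nonempty domain split, so only $\varnothing\to X$ needs attention, and we may assume that $F_0\varnothing\neq\varnothing$. Then the level $0$ category of $\T$ has an arrow $\varnothing\to X$, since that hom-set is $(F_0\varnothing)^X$. The object $\varnothing$ is terminal there, so composition with this arrow is a retraction of $F_0\varnothing\to F_0X$. Thus every theory is extensible.

On the other hand, let $FJ$ be the pushout $1+_J1$, let $V=(\varnothing\to1)$, and let $K=(2\to1)$. Then $FV'=1+1$ and $F^\sharp V\cong K$, so \eqref{eq:sierp} maps a set of two elements to a set of four. Hence $j$ is not eleutheric. As $\J$ is also large, this amenable system lies outside the classes of examples in \cite[Theorem 2.2]{LP}.
\end{Exa}

\begin{Exa}[\textbf{Simplices among simplicial complexes}]\label{exa:scpx}
Let $\V$ be the cartesian closed category of abstract simplicial complexes, which satisfies (N). Colimits are formed on vertex sets, and their simplices are the images of simplices. Let $\J$ consist of the finite complexes in which every subset is a simplex, including the empty complex. We identify these with finite sets. For $K\in\J$, a simplex of $[K,X]$ is a finite set of maps whose images lie in one simplex of $X$. It follows from the coend formula that
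$$F^\sharp V=\operatorname*{colim}_{\sigma}F\sigma,$$
where $\sigma$ ranges over the poset of simplices of $V$, including $\varnothing$.

Let $K$ be a nonempty arity, put $H=[K,F-]$, and consider the comparison $\kappa:H^\sharp V\to[K,F^\sharp V]$. (For empty $K$ or empty $V$ it is clearly invertible.) Each simplex of $F^\sharp V$ lifts to some $F\sigma$, so $\kappa$ is surjective on simplices. Thus $\kappa$ is invertible iff it is injective on vertices.

We first show that this is so for connected $V$, adapting Trnkov\'a's argument on intersections \cite{Tr}. Let $x\in H\sigma$ and $y\in H\tau$ have the same image under $\kappa$, where we may take $\sigma$ and $\tau$ to be nonempty. Any maps $f:\sigma\to\rho$ and $g:\tau\to\rho$ into an arity that agree on $\sigma\cap\tau$ extend to a morphism $V\to\rho$. Consequently
\begin{equation}\label{eq:scpx}Hf(x)=Hg(y).\end{equation}
If $\sigma\cap\tau\neq\varnothing$, choose a retraction $r$ of $\sigma\cup\tau$ onto $\sigma\cap\tau$. By \eqref{eq:scpx}, its restrictions send $x$ and $y$ to the same $z\in H(\sigma\cap\tau)$. By \eqref{eq:scpx} again, with one of $f,g$ an identity and the other given by $r$, the images of $z$ in $H\sigma$ and $H\tau$ are $x$ and $y$. If instead $\sigma\cap\tau=\varnothing$, then \eqref{eq:scpx} shows that $x_\rho=Hf(x)$ is independent of $f$, for each nonempty $\rho$. These elements are compatible with inclusions, and $x_\sigma=x$ and $x_\tau=y$. As $V$ is connected, $x$ and $y$ are identified in $H^\sharp V$ in either case.

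Now let $F=\T_I$ for a theory $\T$, and let $V$ have components $V_k$. Then $F^\sharp V$ is the amalgam of the $F^\sharp V_k$ under $F\varnothing$, and $H^\sharp V$ is the amalgam of the $[K,F^\sharp V_k]$ under $[K,F\varnothing]$. As in \ref{exa:sierp}, either $F\varnothing$ is empty or $F\varnothing\to FI$ is a split monomorphism. The same alternative then holds for $F\varnothing\to F^\sharp V_k$, through which that map factors. So the $F^\sharp V_k$ embed in $F^\sharp V$, and a map from $K$ that factors through two of them factors through $F\varnothing$. Hence $\kappa$ is injective on vertices, and $\T$ is extensible.

Finally, let $K$ be an edge. Define $F\sigma=K$ for nonempty $\sigma$, with maps between nonempty arities acting as identities, and let $F\varnothing\subseteq K$ consist of the two vertices without the edge. For $V=1+1$ we get $F^\sharp V=K$. So $[K,F^\sharp V]$ has four vertices, whereas $H^\sharp V$ has $4+4-2=6$. Hence $j$ is not eleutheric.
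\end{Exa}

\begin{Rem}\label{rem:open}
For arities that are not tame we have no exact criterion, and \ref{exa:chain} shows that eleuthericity is not one. We also do not know whether condition 6 of \ref{thm:main} implies condition 3 when (N) holds but (S) fails.
\end{Rem}

\section{Appendix: Systems of arities that are not amenable}

Every small system of arities in a locally bounded closed category, and in particular in a locally presentable one, is amenable \cite[Theorem 2.2]{LP}. We show that both hypotheses are needed.

\begin{Thm}\label{thm:nonamen}\leavevmode
\begin{enumerate}
\item There is a locally presentable closed category containing a large system of arities that is not amenable.
\item There is a complete and cocomplete closed category containing a system of arities that has four objects up to isomorphism and is not amenable.
\end{enumerate}
\end{Thm}

The obstruction is the familiar one that prevents certain coproducts of monads from existing (cf.\ \cite{AMBL}): there is no initial complete semilattice equipped with a unary operation. We arrange that no single arity sees both structures at once.

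\begin{Par}\label{par:ext}
Let $\C$ be a locally small, complete and cocomplete ordinary category, and write $S\cdot X$ for its copowers. The category $\V=\Set\times\C$ is complete, cocomplete and symmetric monoidal closed, with unit $I=(1,0)$ and
\begin{align*}
(S,X)\otimes(S',X')&=(S\times S',\ S\cdot X'+S'\cdot X),\\
[(S,X),(S',X')]&=(S'^S\times\C(X,X'),\ X'^S).
\end{align*}
Let $\A$ be a class of objects of $\C$ containing $0$. The objects isomorphic to $I$ or to some $(\varnothing,A)$ with $A\in\A$ form a system of arities $\J$, since $(\varnothing,A)\otimes(\varnothing,A')=(\varnothing,0)$.

Let $U:\B\to\C$ be an ordinary functor such that each $A\in\A$ has a free object $LA$ in $\B$. The pairs $(S,B)$ with $B\in\B$ form a $\V$-category $\B'$, with hom-objects $(S'^S\times\B(B,B'),\,(UB')^S)$ and composition defined as in $\V$. For the evident functor $\B'\to\V$, the object $L'J=(S,LA)$ is free on the arity $J=(S,A)$. We therefore have a theory with $\T(K,J)=\B'(L'J,L'K)$. Each $B\in\B$ determines a $\T$-algebra $\B'(L'-,(\varnothing,B))$ with carrier $(\varnothing,UB)$.

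Consider any $\T$-algebra, with carrier $(S,X)$, and let $J=(\varnothing,A)$. The action
$$\T(J,I)\otimes[J,(S,X)]\longrightarrow(S,X)$$
assigns to each $x:A\to X$ a morphism $\bar x:ULA\to X$. Homomorphisms $h$ satisfy $h\bar x=\overline{hx}$. In the algebra determined by $B$, the morphism $\bar x$ underlies the transpose $LA\to B$ of $x$.
\end{Par}

\begin{proof}[Proof of Theorem \ref{thm:nonamen}]
Let $\mathbf2$ be the poset $\{0<1\}$. Regard each successor ordinal $\alpha+1$ as a complete join-semilattice with the operation $s(\beta)=\min(\beta+1,\alpha)$. By transfinite induction, it has no proper subset closed under all joins and $s$.

1. Take $\C=\Set\times\mathbf2\times\mathbf2$, so that $\V$ is locally presentable. An object of $\B$ is a triple $(X,p,q)$, together with a complete join-semilattice structure on $X$ if $p=1$ and a function $X\to X$ if $q=1$. Morphisms preserve the structure present on their domain. Let $\A$ consist of all triples with $(p,q)\neq(1,1)$. These have free objects, with underlying sets $X$, $\mathcal PX$ or $\omega\times X$. Let $\T$ be the theory of \ref{par:ext}.

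Suppose that there is a free $\T$-algebra on $(\varnothing,(\varnothing,1,1))$. The $\C$-component of its carrier has the form $(X,1,1)$. For each $\alpha$ it has a homomorphism $h$ to the algebra determined by $(\alpha+1,1,1)\in\B$. Given $Z\subseteq X$, apply $h\bar x=\overline{hx}$ to the inclusion $x:(Z,1,0)\to(X,1,1)$. This shows that the join of $h(Z)$ lies in $h(X)$. Applying it to the maps $(1,0,1)\to(X,1,1)$ shows that $h(X)$ is closed under $s$. So $X$ maps onto $\alpha+1$ for every $\alpha$, which is impossible.

2. Take $\C=\mathrm{Sup}\times\Set\times\mathbf2\times\mathbf2$, where $\mathrm{Sup}$ is the category of complete join-semilattices. An object of $\B$ is a quadruple $(X,Y,p,q)$, together with a function $f:X\to Y$ if $p=1$ and a function $g:Y\to X$ if $q=1$. Morphisms again preserve the structure present on their domain. Let $\A$ consist of $0$ and
$$A_1=(\mathcal P1,\varnothing,1,0),\qquad A_2=(\mathcal P\varnothing,1,0,1).$$
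Free objects on these exist. The free object on $A_1$ adjoins the elements of $\mathcal P1$ to the second component, and that on $A_2$ adjoins one generator to the first. The resulting system has four objects up to isomorphism.

Suppose that there is a free $\T$-algebra on $(\varnothing,(\mathcal P\varnothing,\varnothing,1,1))$, and let $(X,Y,1,1)$ be the $\C$-component of its carrier. For each $\alpha$ it has a homomorphism $h$ to the algebra determined by $(\alpha+1,\alpha+1,1,1)$ with $f=1$ and $g=s$. Morphisms from $A_1$ and $A_2$ to $(X,Y,1,1)$ are just elements of $X$ and of $Y$. So $h\bar x=\overline{hx}$ gives $f(hX)\subseteq hY$ and $g(hY)\subseteq hX$, whence $hX$ is closed under $s$. It is closed under joins because $h$ preserves them. Again $X$ maps onto every $\alpha+1$, a contradiction.
\end{proof}

\end{document}
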